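\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\grS}{\mathfrak S}
\newcommand{\grJ}{\mathfrak J}
\newcommand{\grM}{\mathfrak M}
\newcommand{\grB}{\mathfrak B}
\newcommand{\bh}{\mathbf h}

\begin{document}
\title[Wright's threshold for almost equal primes]{On Wright's threshold for sums of powers of almost equal primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how nearly equal the primes can be taken when a typical integer $n$ is written as a sum of $s$ $k$th powers of primes. Put $X=(n/s)^{1/k}$. We show that almost all $n$ satisfying the necessary congruence conditions are sums of three squares of primes $p$ with $|p-X|\le X^{1/2+o(1)}$. Neither the exponent nor the number of summands can be reduced. When $k\ge2$ and $s>k(k+1)/2$, we obtain for almost all such $n$ an asymptotic formula, of order $X^{1/2}$, for the least possible value of $\max|p-X|$. The first conclusion rests on rotating a triple of integers about the diagonal by means of Eisenstein integers with many small prime factors.
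\end{abstract}
\maketitle

\section{Introduction}
When $s>k\ge2$ and $n$ is large, congruences should be the only obstruction to solving the equation
\begin{equation}\label{1.1}
p_1^k+\ldots+p_s^k=n
\end{equation}
in primes. Call $n$ \emph{eligible} if, for every $q$, it is a sum of $s$ $k$th powers of units modulo $q$. Hua \cite{Hua} solved \eqref{1.1} for all large eligible $n$ when $s>2^k$, and for almost all eligible $n$ when $k=2$ and $s=3$. Here and below, \emph{almost all} allows $o(N)$ exceptions up to $N$. Put $X_n=(n/s)^{1/k}$, and let $Y_{k,s}(n)$ be the least $Y$ for which \eqref{1.1} has a solution with $|p_j-X_n|\le Y$ $(1\le j\le s)$, or $\infty$ if there is no solution. An argument of Wright \cite{Wri} shows that, even with integer variables, one cannot always do better than a constant multiple of $X_n^{1/2}$. Daemen \cite{Dae1,Dae2} reached this threshold for integer variables and large $s$. Our purpose is to reach it with primes, for almost all $n$.

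Earlier results take the form $Y_{k,s}(n)\le X_n^{\theta+\eps}$. The study of squares began with Liu and Zhan \cite{LZ}. Kumchev and Li \cite{KL} obtained $\theta=8/9$ for five squares and all large eligible $n$, and $\theta=17/20$ for three squares and almost all eligible $n$.

For general $k$, Wei and Wooley \cite{WW} were the first to bound $\theta$ away from $1$ uniformly in $k$, with $\theta=5/6$. This was lowered to $19/24$ by Huang \cite{Huang}, and to $31/40$ by Kumchev and Liu \cite{KLiu}, who need $s>k(k+1)$ for all large $n$, and $s>k(k+1)/2$ for almost all $n$. Matom\"aki and Shao \cite{MS} obtained $2/3$ with slightly more variables. For $s$ large in terms of $k$, Salmensuu \cite{Sal} obtained the exponent $0.525$ of the prime gap theorem of Baker, Harman and Pintz \cite{BHP}. His method applies to any $\theta>1/2$ for which one has enough primes, with $s$ growing as $\theta\to1/2$.

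Our main result concerns three squares.

\begin{theorem}\label{t1}
Let $\eps>0$. For almost all $n$ with $n\equiv3\pmod{24}$ and $5\nmid n$, one has
\[
X_n^{1/2}(\log X_n)^{3/2-\eps}\le Y_{2,3}(n)\le X_n^{1/2}\exp\bigl((\log\log X_n)^{1+\eps}\bigr).
\]
\end{theorem}

Thus $17/20$ is replaced by the correct exponent $1/2$. The number of summands is also best possible, since sums of two squares have density zero.

With more variables we can find the constant as well as the exponent. Call a pair of integers $(A,n)$ \emph{eligible} if the congruences
\begin{equation}\label{1.2}
x_1+\ldots+x_s\equiv A,\qquad x_1^k+\ldots+x_s^k\equiv n\pmod q
\end{equation}
are simultaneously soluble in units for every $q$. Let $A(n)$ be the largest integer $A\le sX_n$ for which $(A,n)$ is eligible, and put $D(n)=sX_n-A(n)$. We shall see that when $s>k(k+1)/2$, the quantity $D(n)$ is defined and bounded on the eligible integers.

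\begin{theorem}\label{t2}
Let $k\ge2$, $s>k(k+1)/2$ and $\eps>0$. For almost all eligible $n$, one has
\[
(1-\eps)\frac{D(n)X_n}{(k-1)\lfloor s/2\rfloor}\le Y_{k,s}(n)^2\le(1+\eps)\frac{D(n)X_n}{(k-1)\lfloor s/2\rfloor}.
\]
\end{theorem}

Since $sX_n$ is uniformly distributed modulo $1$, the number $D(n)$ is rarely small. In the language of \cite{WW}, the largest semi-admissible exponent is therefore exactly $1/2$ in every case covered by the two theorems. We prove nothing new about all large $n$, where the exponent $1/2$ would imply the existence of primes in every interval $[x,x+x^{1/2+\eps}]$ with $x$ large. Our exceptional sets are shown only to have density zero.

Both theorems are deduced in \S2 from four propositions. Our information about primes comes from the work of Matom\"aki, Radziwi\l\l, Shao, Tao and Ter\"av\"ainen \cite{MRSTT} on almost all short intervals, which we adapt in \S3. For three squares the circle method meets the critical sixth moment with no variable to spare. We instead find many integer triples, each of which can be rotated about the line $x_0=x_1=x_2$ into a large family of integer triples, and we show that usually some member of the family consists of primes. Averaging prime weights over lattices on which a binary form takes equal values is an idea used by Ding, Li, Liu, Sun and Zhao \cite{DLLSZ} for eight cubes; see also \cite{Four} for four squares. In our intervals only qualitative Gowers uniformity is available, and only to logarithmic moduli. The point of our construction is that any two members of a family differ by a rotation of logarithmic height. Their correlation is found in \S4 by the transference method of Green and Tao \cite{GT}, and in \S5 we show that the triples reach almost all $n$. The propositions needed for Theorem \ref{t2} are proved in \S\S6--8, by a two-dimensional circle method in which the sum of the primes is prescribed.

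Throughout, $X$ is large, $L=\log X$ and $Z=X/L$. Implied constants may depend on $k$, $s$, $\eps$ and other fixed parameters, and $o(1)$ terms are uniform in the remaining ones. We write $e(z)=e^{2\pi iz}$ and $[H]=\{1,\ldots,H\}$, and use $\E$ for an average. Finally, $\vartheta(x)=\log x$ when $x$ is prime, and $\vartheta(x)=0$ otherwise.

\section{Outline of the method}
For the upper bounds it suffices to show that the exceptions form a proportion $o(1)$ of the integers $n$ with $X<X_n\le X+Z$. We begin with three squares. Put $\rho=e(1/3)$ and $\Tr z=z+\bar z$. Let $\kappa\in\{2,6\}$, and for $a\in\Z$ and $z\in\Z[\rho]$ write $x_i(a,z)=a+\kappa\Tr(\rho^iz)$. Then
\begin{equation}\label{2.1}
x_0+x_1+x_2=3a,\qquad x_0^2+x_1^2+x_2^2=3(a^2+2\kappa^2|z|^2).
\end{equation}
Define
\[
w=\log L,\quad W=\prod_{p\le w}p,\quad W_1=2\kappa^2W,\quad K=L^{10},\quad V=(XWK)^{1/2},
\]
so that $W\le L^2$, and put $\lambda=\varphi(W)W^{-1}\vartheta$. Let $\cS(a_0,q,v_0)$ be the set of $(a,v)\in\Z\times\Z[\rho]$ with
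\[
X<a\le X+Z,\quad |v|\le V,\quad a\equiv a_0\ (\mathrm{mod}\ q),\quad v\equiv v_0\ (\mathrm{mod}\ W).
\]
Put $J=\lfloor w^{1+\eps}\rfloor$, and choose disjoint sets $\mathcal P_1,\ldots,\mathcal P_J$, each consisting of $J^2$ primes $p\equiv1\pmod 3$ with $J^4<p\le2J^4$. Let $\mathcal M$ be the set of products $p_1\cdots p_J$ with $p_j\in\mathcal P_j$. Its elements are at most $\exp(w^{1+2\eps})$. For non-zero $\gamma\in\Z[\rho]$, let $d(\gamma)$ be the greatest common divisor of the integers $\Tr(\gamma h)$ with $h\in\Z[\rho]$.

The following propositions are proved in \S4 and \S5.

\begin{proposition}\label{p1}
Fix $B>0$. Let $\gamma_0,\ldots,\gamma_5\in\Z[\rho]$ be distinct, with $|\gamma_i|\le\exp(L^{1/2})$ and $d(\gamma_i-\gamma_j)\le L^B$ for $i\ne j$. Suppose that the forms $\psi_i(a,v)=a+\Tr(\gamma_iv)$ are coprime to $W$ on $\cS=\cS(a_0,W_1,v_0)$. Then for every $I\subseteq\{0,\ldots,5\}$, one has
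\[
\E_{y\in\cS}\prod_{i\in I}\lambda(\psi_i(y))=1+o(1).
\]
\end{proposition}

\begin{proposition}\label{p2}
Let $m\in\mathcal M$ and $\Delta=2\kappa^2m$, and suppose that $(|v_0|^2,W)=1$. Choose $(a,v)$ uniformly from $\cS(a_1,\Delta W,v_0)$. Then the distribution of $a^2+\Delta|v|^2$ is within $o(1)$, in total variation, of the uniform distribution on the integers in $(X^2,(X+Z)^2]$ congruent to $a_1^2+\Delta|v_0|^2$ modulo $\Delta W$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t1}]
When $X^{1/2}\le Y\le X$, the Brun--Titchmarsh inequality shows that there are $O(XY^2L^{-3})$ integers $n$ with $X<X_n\le2X$ and $Y_{2,3}(n)\le Y$. This gives the lower bound.

For the upper bound write $n=3N$, so that $N=X_n^2$, $N\equiv1\pmod8$ and $5\nmid N$. Take $\kappa=6$ when $N\equiv1\pmod3$, and $\kappa=2$ otherwise. Fix the class $N_0$ of $N$ modulo $W_1$, and let $\cN$ be the set of its members in $(X^2,(X+Z)^2]$.

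We first find $a_0$ and $z_0$ such that
\begin{equation}\label{2.2}
a_0^2+2\kappa^2|z_0|^2\equiv N_0\pmod{W_1},
\end{equation}
with $|z_0|^2$ and each $x_i(a_0,z_0)$ coprime to $W$. Take $z_0\equiv1\pmod6$. At the prime $2$, solve $a_0^2\equiv N_0-8\pmod{16}$. At the prime $3$, solve $a_0^2\equiv N_0-72\pmod{27}$ if $\kappa=6$. If $\kappa=2$, take $a_0\equiv N_0+1\pmod 3$, so that $x_i\equiv a_0+1\not\equiv0\pmod3$. When $5\le p\le w$, the map $(a,z)\mapsto(x_0,x_1,x_2)$ is a bijection modulo $p$. Moreover, $3N_0$ is a sum $x_0^2+x_1^2+x_2^2$ of non-zero squares modulo $p$, by inspection for $p=5$ and by the Cauchy--Davenport theorem for $p\ge7$. Choose signs so that $x_1+x_2\not\equiv0$. The two residues $(\pm x_0+x_1+x_2)^2$ are then distinct, so one differs from $9N_0$. For that choice, \eqref{2.1} gives $|z|^2\not\equiv0$.

Next fix $m=p_1\cdots p_J\in\mathcal M$, and factor $p_j=\pi_j\bar\pi_j$ in $\Z[\rho]$. Put $r=\lceil10w/(\eps\log w)\rceil$. For each subset $S$ of $[J]$ of size $r$, form the element $\prod_{j\in S}\bar\pi_j\prod_{j\notin S}\pi_j$ of norm $m$. There are at least $(J/r)^r\ge w^{\eps r}\ge L^{10}$ such elements. Hence there is a set $\mathcal C$ of at least $L^6$ of them that are congruent modulo $W$. Choose $v_0$ so that $cv_0\equiv z_0\pmod W$ for $c\in\mathcal C$.

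Distinct elements of $\mathcal C$ may be written as $c=gU$ and $c'=g\bar U$, where $U$ and $\bar U$ are not associates and $|U|^2\le(2J^4)^{2r}=L^{O(1)}$. Every difference of two of the six numbers $\kappa\rho^ic$, $\kappa\rho^ic'$ therefore has the shape $\gamma=g'y$, with $|g'|^2$ squarefree and $0<|y|\le L^{O(1)}$. If $\gamma=b_1+b_2\rho$, then $\Tr\gamma=2b_1-b_2$ and $\Tr(\rho\gamma)=-b_1-b_2$, so $d(\gamma)$ divides $3\gamma$. Thus $d(\gamma)^2$ divides $9|g'|^2|y|^2$, whence $d(\gamma)$ divides $9|y|^2$. These six numbers consequently satisfy the hypotheses of Proposition \ref{p1}.

On $\cS=\cS(a_0,W_1,v_0)$ define $F_c(a,v)=\prod_{i=0}^2\lambda(x_i(a,cv))$. We have shown that $\E F_c=1+o(1)$, and that $\E F_cF_{c'}=1+o(1)$ when $c\ne c'$. Also $\E F_c^2\ll L^3\,\E F_c$. Hence
\[
\E\Bigl(|\mathcal C|^{-1}\sum_{c\in\mathcal C}F_c-1\Bigr)^2=o(1).
\]
For all but $o(|\cS|)$ pairs $(a,v)$, there is thus some $c\in\mathcal C$ for which the three numbers $x_i(a,cv)$ are prime. By \eqref{2.1}, the sum of their squares is $3N$, where $N=a^2+\Delta|v|^2$ does not depend on $c$. Furthermore,
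\[
|x_i-N^{1/2}|\le12m^{1/2}V+\Delta V^2/X\le X^{1/2}\exp(w^{1+2\eps}).
\]

Let $\mathcal E$ be the set of $N\in\cN$ with $Y_{2,3}(3N)>X^{1/2}\exp(w^{1+2\eps})$. Split $\cS$ according to the class $b$ of $a$ modulo $m$. Since $\Delta W=mW_1$, Proposition \ref{p2} and \eqref{2.2} show that the $b$th part maps almost uniformly onto the set of $N\in\cN$ with $N\equiv b^2\pmod m$. Averaging over $b$ gives
\[
\sum_{N\in\mathcal E}\prod_{p\mid m}\Bigl(1+\Bigl(\frac Np\Bigr)\Bigr)=o(|\cN|).
\]
Averaging also over $m\in\mathcal M$, we obtain $\sum_{N\in\mathcal E}\varpi(N)=o(|\cN|)$, where
\[
\varpi(N)=\prod_{j=1}^J\Bigl(1+J^{-2}\sum_{p\in\mathcal P_j}\Bigl(\frac Np\Bigr)\Bigr).
\]
This non-negative function has a period of size $X^{o(1)}$ coprime to $W_1$. Over a period its mean is $1$, and its mean square is at most $(1+J^{-2})^J=1+o(1)$. Therefore $\varpi(N)\ge1/2$ for all but $o(|\cN|)$ elements of $\cN$, and so $|\mathcal E|=o(|\cN|)$. The theorem follows on summing over $N_0$ and renaming $\eps$.
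\end{proof}

We turn to Theorem \ref{t2}, and suppose that $s>k(k+1)/2$. Fix $u>0$ and put $Y=\lfloor uX^{1/2}\rfloor$. For an integer $x$ with $|x-X|\le2Z$, define
\[
g(y)=(x+y)^k-x^k-kx^{k-1}y,\qquad M=\tbinom k2x^{k-2}Y^2.
\]
Thus $M\asymp X^{k-1}$, and $g(y)=M(y/Y)^2(1+O(Y/X))$ for $|y|\le Y$. With a pair $(A,n)$ we associate
\begin{equation}\label{2.3}
h=A-sx,\qquad l=n-sx^k-kx^{k-1}h.
\end{equation}
Let $R_x(A,n)$ count the solutions of \eqref{1.1} with $\sum p_j=A$ and $|p_j-x|\le Y$, each with weight $\prod\log p_j$. In terms of $y_j=p_j-x$, the equations become $\sum y_j=h$ and $\sum g(y_j)=l$. Let $\grS_q(A,n)$ be $q^2\varphi(q)^{-s}$ times the number of solutions of \eqref{1.2} in units, and put
\[
\grJ_P(\xi,\zeta)=\tfrac14P^4\operatorname{vol}\Bigl\{\mathbf t\in[-1,1]^s:\Bigl|\sum t_j-\xi\Bigr|\le P^{-2},\ \Bigl|\sum t_j^2-\zeta\Bigr|\le P^{-2}\Bigr\}.
\]
The next two propositions are proved in \S7 and \S8.

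\begin{proposition}\label{p3}
There is a function $E(P)$, tending to $0$ as $P\to\infty$, with the following property. For each fixed $P\in\mathbb N$, and all but $O(XL^{-2})$ of the integers $x$ above, one has
\[
\sum_{A,n\in\Z}\Bigl|R_x(A,n)-\grS_{P!}(A,n)\grJ_P\Bigl(\frac hY,\frac lM\Bigr)\frac{Y^{s-1}}M\Bigr|^2\le(E(P)+o(1))\frac{Y^{2s-1}}M.
\]
\end{proposition}

\begin{proposition}\label{p4}
{\rm(i)} There is a number $p_0$ such that \eqref{1.2} is soluble in units for every pair $(A,n)$ whenever $q$ is a power of a prime $p\ge p_0$.

{\rm(ii)} For eligible $n$, the number $D(n)$ is defined and bounded.

{\rm(iii)} For each $\delta>0$ there is $\eta>0$ such that, for all large $P$, the eligible pairs with $\grS_{P!}(A,n)<\eta$ lie in at most $\delta(P!)^2$ classes modulo $P!$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t2}]
Consider a solution of \eqref{1.1} with $p_j=X_n+y_j$ and $Y_0=\max|y_j|\le X_n^{2/3}$, and put $A=\sum p_j$. Taylor's theorem gives
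\[
\sum y_j^2=(2+o(1))X_n(sX_n-A)/(k-1).
\]
For large $n$ the pair $(A,n)$ is eligible, by Proposition \ref{p4}(i), and so $sX_n-A\ge D(n)$. Also $\sum y_j=A-sX_n=o(Y_0)$, whence $\sum y_j^2\le(2\lfloor s/2\rfloor+o(1))Y_0^2$. This proves the lower bound for all large eligible $n$.

Now fix $0<D_1<D_2<(k-1)\lfloor s/2\rfloor u^2$ and a small $\xi>0$. Consider the pairs $(A,n)$ for which $X<X_n\le X+Z$ and $D=sX_n-A$ lies in $[D_1,D_2]$. They number $\asymp X^{k-1}Z$, and are equidistributed to any fixed modulus. Call such a pair \emph{deficient} if it is eligible and $Y_{k,s}(n)>(1+\xi)Y$.

Suppose that $|x-X_n|\le\xi Y$. A deficient pair then has $R_x(A,n)=0$. By \eqref{2.3}, we have $h=s(X_n-x)-D$ and $l=sg(X_n-x)+kx^{k-1}D$. Hence $(h/Y,l/M)$ is within $O(\xi)$ of $(0,\zeta)$, where $\zeta=2D/((k-1)u^2)$ lies in a fixed compact subset of $(0,2\lfloor s/2\rfloor)$. Take $\lfloor s/2\rfloor$ coordinates equal to each of $\pm(\zeta/(2\lfloor s/2\rfloor))^{1/2}$, and any remaining coordinate equal to $0$. This is an interior point of $[-1,1]^s$ at which $\mathbf t\mapsto(\sum t_j,\sum t_j^2)$ is a submersion with value $(0,\zeta)$. For small enough $\xi$, it follows that $\grJ_P(h/Y,l/M)\gg1$, uniformly for large $P$.

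Given $\delta$, take $\eta$ from Proposition \ref{p4}(iii). The eligible pairs with $\grS_{P!}<\eta$ number $O(\delta X^{k-1}Z)$. Of the other deficient pairs, Proposition \ref{p3} shows that only $O(\eta^{-2}(E(P)+o(1))YM)$ satisfy $|x-X_n|\le\xi Y$ for a given unexceptional $x$. For an exceptional $x$ we use the trivial bound $O(YM)$. Each pair is counted for $\gg Y$ values of $x$, so the total number of deficient pairs is
\[
\ll\bigl(\delta+\eta^{-2}E(P)+o(1)\bigr)X^{k-1}Z.
\]
On taking first $\delta$ small and then $P$ large, we see that it is $o(X^{k-1}Z)$.

Finally, the integers $n$ with $D(n)<\delta$ form a proportion at most $\delta+o(1)$. Cover the remaining values of $D(n)$ by finitely many intervals $[D_1,(1+\eps)D_1]$. For each of these, take $u^2=(1+\eps)^2D_1/((k-1)\lfloor s/2\rfloor)$ and $\xi\le\eps$, and apply the foregoing to the pairs $(A(n),n)$. The upper bound follows on letting $\delta\to0$ and renaming $\eps$.
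\end{proof}

\section{Primes in almost all short intervals}
Let $\Pi$ be the product of the primes below $\exp((\log(2X/3))^{1/10})$. Put $\Lambda^\sharp(x)=\Pi/\varphi(\Pi)$ when $(x,\Pi)=1$, and $\Lambda^\sharp(x)=0$ otherwise. We follow \cite{MRSTT} for the terminology of nilsequences.

\begin{lemma}\label{l31}
Fix $B>0$, a filtered nilmanifold $G/\Gamma$ and a Lipschitz function $F$ on it. Let $H$ be an integer with $X^{7/20}\le H\le X^{3/5}$. The following hold for all but $O(XL^{-B})$ integers $x\in[2X/3,4X/3]$.

{\rm(i)} For every polynomial sequence $g$ in $G$ and every arithmetic progression $\mathcal P\subseteq(x,x+H]$, one has
\[
\sum_{y\in\mathcal P}(\vartheta(y)-\Lambda^\sharp(y))F(g(y)\Gamma)\ll HL^{-B}.
\]

{\rm(ii)} If $|\sum_{y\in[H]}\vartheta(x+y)e(\alpha_1y+\ldots+\alpha_ky^k)|\ge HL^{-B}$, then there is $q\le L^{B'}$ with $\|q\alpha_j\|\le L^{B'}H^{-j}$ $(1\le j\le k)$. Here $B'=B'(B,k)$.

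{\rm(iii)} If $q\le L^B$ and $I\subseteq(x,x+H]$ is an interval, then the sum of $\vartheta$ over a reduced class modulo $q$ in $I$ is $|I|/\varphi(q)+O(HL^{-B})$.
\end{lemma}

\begin{proof}
Higher prime powers are negligible. Parts (i) and (ii) are therefore \cite[Theorem 1.1(ii) and Corollary 1.2(ii)]{MRSTT}, in the second of which the polynomial may depend on $x$. Part (iii) follows from (i) with $F=1$ and the fundamental lemma of the sieve \cite[Lemma 6.3]{IK}.
\end{proof}

Put $\lambda^\sharp=\varphi(W)W^{-1}\Lambda^\sharp$. Fix a smooth real function $\chi$ supported in $[-1,1]$ with $\chi(0)=1$. Write $c_\chi=\int_0^\infty\chi'(t)^2\,dt$ and $R=X^{10^{-5}}$, and define
\[
\lambda^+(x)=\frac{\varphi(W)\log R}{c_\chi W}\Bigl(\sum_{d\mid x}\mu(d)\chi\Bigl(\frac{\log d}{\log R}\Bigr)\Bigr)^2.
\]
On $[X/2,2X]$ one has $\lambda\ll\lambda^+\le X^{o(1)}$. We note that
\begin{equation}\label{3.1}
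\sum_{p\mid q,\ p>w}\frac1p\le\frac{\log q}{w\log w}=o(1)\qquad(1\le q\le L^{O(1)}).
\end{equation}
The next lemma is the standard linear forms estimate (compare \cite[Appendix D]{GT}). We include the proof because our coefficients are unbounded.

\begin{lemma}\label{lemmaLF}
Let $\psi_1,\ldots,\psi_r$, with $r\le1024$, be integral affine-linear forms in a bounded number of variables. Suppose that each takes only values coprime to $W$, and vanishes identically modulo no prime. Suppose that, for some positive integer $q\le L^{O(1)}$, their linear parts are non-zero and pairwise independent modulo every prime $p\nmid qW$. Let $\Omega$ be a convex body containing a ball of radius $X^{1/4}$. Then both $\prod_i\lambda^+(\psi_i)$ and $\prod_i\lambda^\sharp(\psi_i)$ have mean $1+o(1)$ over the integer points of $\Omega$.
\end{lemma}

\begin{proof}
The integer points of $\Omega$ are equidistributed modulo $d$, with error $O(dX^{-1/4})$ in total variation. The density of points with $p\mid\psi_1\cdots\psi_r$ is $0$ for $p\le w$, is always at most $r/p$, and is $r/p+O(p^{-2})$ for $p\nmid qW$. The fundamental lemma, with level $X^{1/10}$, and \eqref{3.1} give the assertion for $\lambda^\sharp$.

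For $\lambda^+$, expand the squares and replace each frequency by the corresponding density. The total error is $O(L^rR^{4r}X^{-1/4})=o(1)$. Write $\chi(t)=\int\phi(\xi)e^{-(1+i\xi)t}\,d\xi$ with $\phi$ rapidly decreasing, and put $z_j=(1+i\xi_j)/\log R$ and $z_j'=(1+i\xi_j')/\log R$. The main term is
\[
\Bigl(\frac{\varphi(W)\log R}{c_\chi W}\Bigr)^r\int\prod_{p>w}E_p\prod_{j=1}^r\phi(\xi_j)\phi(\xi_j')\,d\xi_j\,d\xi_j',
\]
where $E_p$ is the mean, modulo $p$, of $\prod_{j:\,p\mid\psi_j}(1-p^{-z_j})(1-p^{-z_j'})$. One always has $E_p=1+O(p^{-1-1/\log R})$. Hence $\prod E_p\ll L^{O(1)}$, and we may restrict to $|\xi_j|,|\xi_j'|\le L^{1/2}$. When $p\nmid qW$,
\[
E_p=(1+O(p^{-2}))\prod_{j=1}^r\frac{(1-p^{-1-z_j})(1-p^{-1-z_j'})}{1-p^{-1-z_j-z_j'}}.
\]
By \eqref{3.1} and the relation $\zeta(1+z)\sim1/z$, it follows that in the restricted range
\[
\prod_{p>w}E_p=(1+o(1))\prod_{j=1}^r\frac{W}{\varphi(W)}\frac{z_jz_j'}{z_j+z_j'}.
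\]
The lemma now follows from the absolutely convergent identity
\[
\iint\phi(\xi)\phi(\xi')\frac{(1+i\xi)(1+i\xi')}{2+i\xi+i\xi'}\,d\xi\,d\xi'=c_\chi.\qedhere
\]
\end{proof}

We can now extend the Gowers uniformity estimate of \cite{MRSTT} to progressions with logarithmic modulus. Put $H=\lfloor X^{2/5}\rfloor$, and define the non-negative quantity
\[
\grB_q(x)=\E_{\mathbf t^0,\mathbf t^1\in[H]^5}\prod_{\omega\in\{0,1\}^5}\bigl(\lambda(x+q(t_1^{\omega_1}+\ldots+t_5^{\omega_5}))-1\bigr).
\]

\begin{lemma}\label{l33}
Fix $B,\delta>0$, and let $q\le L^B$ be a multiple of $W$. Then $\grB_q(x)\le\delta$ for all but $O(XL^{-40})$ of the integers $x\in[2X/3,4X/3]$ coprime to $q$.
\end{lemma}

\begin{proof}
Take a prime $N'\in[100H,200H]$. Extend functions on $[5H]$ by zero to $\Z/N'\Z$, and write $\|\cdot\|_{U^d}$ for the Gowers norms on this group. Put $f(t)=\lambda(x+qt)-1$ for $t\in[5H]$. Up to a bounded factor, $\grB_q(x)$ is the $32$nd power of the box norm of $f(t_1+\ldots+t_5)\prod_j1_{[H]}(t_j)$. Deleting the indicator functions cannot decrease this norm, so $\grB_q(x)\ll\|f\|_{U^5}^{32}$.

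Apply Lemma \ref{lemmaLF} to each subset of the forms $x+q(t+\omega\cdot\bh)$, with $\omega\in\{0,1\}^{10}$, on the body where every $t+\omega\cdot\bh$ lies in $[1,5H]$. We find that $\lambda^+(x+qt)-1$ and $\lambda^\sharp(x+qt)-1$ have $U^{10}$ norm $o(1)$. It therefore suffices to bound the $U^5$ norm of $f^\flat(t)=(\lambda-\lambda^\sharp)(x+qt)$. Put $\nu_x(t)=\frac12(\lambda^++\lambda^\sharp)(x+qt)$ on $[5H]$, and $\nu_x=1$ elsewhere. Then $f^\flat\ll\nu_x$ and $\|\nu_x-1\|_{U^{10}}=o(1)$.

Under these two hypotheses, the relative form \cite[Theorem 5.1]{DK} of the inverse theorem of Green, Tao and Ziegler \cite{GTZ} asserts the following. If $\|f^\flat\|_{U^5}\ge\delta_1$, with $\delta_1>0$ fixed and $X$ large, then
\begin{equation}\label{3.2}
\Bigl|\sum_{t\in[5H]}f^\flat(t)F(g^tg_0\Gamma)\Bigr|\gg_{\delta_1}H.
\end{equation}
Here $G/\Gamma$ belongs to a finite list depending on $\delta_1$, the group $G$ is connected and simply connected, $g,g_0\in G$, and $F$ has Lipschitz norm $O_{\delta_1}(1)$. Since $\sum|f^\flat(t)|\ll H$, the Arzel\`a--Ascoli theorem allows us to take $F$ from a finite list too. The sequence $y\mapsto g^{(y-x)/q}g_0$ is polynomial. Lemma \ref{l31}(i), with length $5qH$ and exponent $B+40$, therefore shows that \eqref{3.2} holds for only $O(XL^{-40})$ values of $x$.
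\end{proof}

\section{The correlation of six linear forms}
We prove Proposition \ref{p1}, arranging the applications of Cauchy's inequality as in \cite{CFZ,GT}. By telescoping and symmetry, it suffices to show that
\[
\Theta=\E_{y\in\cS}\prod_{j=0}^5f_j(\psi_j(y))=o(1)
\]
whenever $f_0=\lambda-1$ and $f_j\in\{1,\lambda\}$ for $j\ge1$. All these functions are $O(\nu)$ on $[X/2,2X]$, where $\nu=(1+\lambda^+)/2$. On expanding products, we see that Lemma \ref{lemmaLF} holds with $\nu$ in place of $\lambda^+$.

For $h\in\Z[\rho]$ put $\sigma_j(h)=W_1(-\Tr(\gamma_jh),h)$, so that
\begin{equation}\label{4.1}
\psi_i(\sigma_j(h))=W_1\Tr((\gamma_i-\gamma_j)h).
\end{equation}
All variables $h_j$, $h_j^0$, $h_j^1$ below range independently over the elements $b_1+b_2\rho$ with $1\le b_1,b_2\le X^{9/20}$. Translation by $\sigma_j(h_j)$ preserves the congruences defining $\cS$, and alters a proportion at most $X^{-1/20+o(1)}$ of its points. Such translations therefore change our averages by $o(1)$.

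For $\bh=(h_1,\ldots,h_5)$ write
\[
f_j[\bh]=f_j\bigl(\psi_j(y+\sigma_1(h_1)+\ldots+\sigma_5(h_5))\bigr),
\]
and define $\nu_j[\bh]$ in the same way with $\nu$ in place of $f_j$. For $j\ge1$ these are independent of $h_j$. When $\omega\in\{0,1\}^i$, put $\bh^\omega=(h_1^{\omega_1},\ldots,h_i^{\omega_i},h_{i+1},\ldots,h_5)$, and let
\[
\Theta_i=\E\prod_{\omega\in\{0,1\}^i}\Bigl(f_0[\bh^\omega]\prod_{j>i}f_j[\bh^\omega]\prod_{1\le j\le i}\nu_j[\bh^\omega]^{1/2}\Bigr).
\]
The square roots occur in equal pairs, and $\Theta=\Theta_0+o(1)$.

Lemma \ref{lemmaLF} applies to every product of weights $\nu$ that arises below. Indeed, there are at most $192$ forms, and all have the same coefficient of $a$. Two forms with different indices $i$, $j$ differ in their dependence on $v$ by $\Tr((\gamma_i-\gamma_j)v)$. Two with the same index differ in their dependence on one of the duplicated variables by a form \eqref{4.1} with $i\ne j$. After parametrising the congruence classes of $a$ and $v$, the linear parts are thus pairwise independent modulo each prime not dividing $W\prod_{i<j}d(\gamma_i-\gamma_j)$.

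The factor $\prod_\omega f_{i+1}[\bh^\omega]$ in $\Theta_i$ is independent of $h_{i+1}$, and is dominated by a constant times $\prod_\omega\nu_{i+1}[\bh^\omega]$, which has mean $1+o(1)$. Cauchy's inequality with this weight gives $\Theta_i^2\ll\Theta_{i+1}$. Hence $\Theta_0^{32}\ll\Theta_5=\E(G\mathcal W)$, where $G=\prod_{\omega\in\{0,1\}^5}f_0[\bh^\omega]$ and $\mathcal W$ is a product of $80$ weights.

Translate $y$ by $\sigma_0(h_0)$, which leaves $G$ unchanged, and put $G^*=\prod_\omega\nu_0[\bh^\omega]$. Then
\[
\bigl|\E\,G(\E_{h_0}\mathcal W-1)\bigr|^2\ll(\E G^*)\,\E\bigl(G^*(\E_{h_0}\mathcal W-1)^2\bigr)=o(1),
\]
on expanding the square and applying Lemma \ref{lemmaLF} to each term. It remains to show that $\E G=o(1)$.

Put $q=W_1\prod_{j=1}^5d(\gamma_0-\gamma_j)$, so that $q\le L^{O(1)}$. By \eqref{4.1} and Euclid's algorithm, there are $u_j\in\Z[\rho]$ with $\psi_0(\sigma_j(u_j))=q$ and $|u_j|\le X^{o(1)}$. Replace each $h_j^i$ by $h_j^i+t_j^iu_j$, and average over $t_j^i\in[H]$. As $H\le X^{2/5}$, this changes $\E G$ by $o(1)$. The Gowers--Cauchy--Schwarz inequality in the variables $t_j^i$ now gives
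\[
|\E G|\le\E\prod_\omega\grB_q(x_\omega)^{1/32}+o(1)\le\max_\omega\E\,\grB_q(x_\omega)+o(1),
\]
where $x_\omega=\psi_0(y+\sum_j\sigma_j(h_j^{\omega_j}))$.

Fix all variables but $a$. Then $x_\omega$ runs through a progression in $[2X/3,4X/3]$ with difference $W_1$ and $\gg XL^{-3}$ terms, each coprime to $W$. By \eqref{3.1}, only a proportion $o(1)$ of these terms have a factor in common with $q$, and for them $\grB_q=1$. The exceptions in Lemma \ref{l33} form a proportion $O(L^{-37})$, and for them $\grB_q\ll L^{32}$. Thus $|\E G|\le\delta+o(1)$ for every $\delta>0$, and Proposition \ref{p1} follows.

\section{The values of a ternary form}
We prove Proposition \ref{p2}. Since $\Delta V^2=o(XZ)$, the values of $a^2+\Delta|v|^2$ lie in a progression with $(2+o(1))XZ/(\Delta W)$ terms that contains the one in the statement. By Cauchy's inequality, it suffices to show that two independent pairs satisfy
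\begin{equation}\label{5.1}
a^2+\Delta|v|^2=a'^2+\Delta|v'|^2
\end{equation}
with probability at most $(1+o(1))\Delta W/(2XZ)$.

Write $a-a'=\Delta W\tau$ and $T=|v'|^2-|v|^2$. Then \eqref{5.1} reads $T=W\tau(a+a')$, which forces $|\tau|\le K/2$. The mean square of the divisor function shows that $T=0$ has probability $O(W^4L^3V^{-2})=o(1/X)$. Hence $\tau=0$ contributes $o(\Delta W/(XZ))$.

Fix $\tau\ne0$. Then $T$ determines $a$ and $a'$. Also $T$ must lie between $2W\tau X$ and $2W\tau(X+Z)$, and in a fixed class modulo $Q=2\Delta W^2|\tau|$. The classes of $v$ modulo $Q$ that lie above $v_0$ are equally likely, up to a factor $1+O(Q/V)$. Within each class, counting lattice points in discs shows that the distribution function of $|v|^2/V^2$ is uniform on $[0,1]$ up to $O(Q/V)$. Here $Q/V=X^{-1/2+o(1)}$. The difference of two independent uniform variables has density $1-|t|$ on $[-1,1]$. Conditionally on $v$ and $v'$ modulo $Q$, therefore, $T$ lies in the required interval with probability at most
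\begin{equation}\label{5.2}
\frac{2|\tau|Z}{XK}\Bigl(1-\frac{2|\tau|}K+o(1)\Bigr).
\end{equation}

To treat the congruence, let $p^j$ exactly divide $Q$. If $p\mid W$, the norm is non-singular modulo $p$ at $v_0$, since its derivative in the direction $\rho v_0$ is $-|v_0|^2$. A given class of $T$ modulo $p^j$ then has probability at most $p^{1-j}$. If $p>w$, the mean of $e(b|v|^2/p^i)$ has modulus $p^{-i}$ when $p\nmid b$. By orthogonality, the probability is then at most
\[
p^{-j}\Bigl(1+\sum_{i\ge1}\varphi(p^i)p^{-2i}\Bigr)=p^{-j}(1+1/p).
\]
Put $\varsigma(\tau)=\prod_{p\mid\tau,\,p>w}(1+1/p)$. Since $\varsigma(m)=1+o(1)$, the congruence holds with probability at most $(1+o(1))\varsigma(\tau)W/Q$.

Multiply this by \eqref{5.2}, and by the probability $(1+o(1))(\Delta W/Z)^2$ of a given pair $(a,a')$. The total contribution of $\tau\ne0$ is at most
\[
(1+o(1))\frac{\Delta W}{XZK}\sum_{0<|\tau|\le K/2}\varsigma(\tau)\Bigl(1-\frac{2|\tau|}K+o(1)\Bigr).
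\]
Now $\sum_{1\le\tau\le K}(\varsigma(\tau)-1)\le K(\prod_{p>w}(1+p^{-2})-1)=o(K)$. The displayed sum is therefore at most $(1/2+o(1))K$, and Proposition \ref{p2} follows.

\section{Mean values and estimates of Weyl type}
For the rest of the paper we adopt the notation of Proposition \ref{p3}, and put $t=k(k+1)/2$. Define
\[
f(\alpha,\beta)=\sum_{|y|\le Y}\vartheta(x+y)e(\alpha y+\beta g(y)),\qquad F(\beta)=\max_\alpha\Bigl|\sum_{|y|\le Y}e(\alpha y+\beta g(y))\Bigr|.
\]
The first two lemmata are versions of Daemen's binomial descent \cite{Dae1}, which also underlies \cite[\S3]{WW}.

\begin{lemma}\label{l61}
One has $\int_{[0,1]^2}|f|^{2t}\ll Y^{2t-1+\eps}M^{-1}$.
\end{lemma}

\begin{proof}
Write $s_j=\sum_{i=1}^t(y_i^j-y_{t+i}^j)$. The integral is at most $O(L^{2t})$ times the number of solutions, with $|y_i|\le Y$, of
\[
s_1=0,\qquad\sum_{j=2}^k\tbinom kjx^{k-j}s_j=0.
\]
For $j\ge3$, the values $s_{j+1},\ldots,s_k$ determine $\binom kjs_j$ modulo $x$, leaving $O(Y^j/x)$ choices for $s_j$. The value $s_2$ is then determined. There are thus $O(Y^{t-3}x^{2-k})$ possible vectors $(s_j)$. By the main conjecture in Vinogradov's mean value theorem, proved in \cite{BDG,Woo}, each arises from $O(Y^{t+\eps})$ tuples.
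\end{proof}

\begin{lemma}\label{l62}
Suppose that $1\le P\le Y^{1/2}$ and $\|q\binom kjx^{k-j}\beta\|\ll PY^{-j}$ for $2\le j\le k$. Then $\|q\beta\|\ll P/M$.
\end{lemma}

\begin{proof}
We show by downward induction that $\|q\beta\|\ll PY^{-j}x^{j-k}$. The case $j=k$ is given. If the bound holds for some $j\ge3$, then
\[
\tbinom k{j-1}x^{k-j+1}\|q\beta\|\ll PxY^{-j}=o(1).
\]
The left side therefore equals $\|q\binom k{j-1}x^{k-j+1}\beta\|$, and the bound for $j-1$ follows.
\end{proof}

A system of inequalities $\|q\alpha_j\|\ll PY^{-j}$ for the coefficients of a polynomial is preserved when its argument is shifted by an integer of size $O(Y)$. We may thus apply results stated for $[2Y+1]$ to the range $|y|\le Y$.

\begin{lemma}\label{l63}
There is $\sigma\in(0,1/2)$ with the following property. If $F(\beta)\ge Y^{1-\sigma}$, then $\beta=b/q+\beta'$ with $q\le Y^{1/10}$ and
\[
F(\beta)\ll Yq^{\eps-1/k}(1+M|\beta'|)^{-1/2}.
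\]
\end{lemma}

\begin{proof}
For small $\sigma$, Weyl's inequality in the form \cite[Theorem 5.1]{Bak} gives $q\le Y^{1/10}$ satisfying the hypothesis of Lemma \ref{l62} with $P=Y^{1/10}$. After reducing the fraction we have $\beta=b/q+\beta'$, with $(b,q)=1$ and $\beta'\ll Y^{1/10}/M$. Expand $e(bg(y)/q)=\sum_{a=1}^qc_ae(ay/q)$. Since $g$ is monic, Hua's bound \cite[Theorem 7.1]{Vau} gives $c_a\ll q^{\eps-1/k}$. The sum of $e((\alpha+a/q)y+\beta'g(y))$ is $O(Y(1+M|\beta'|)^{-1/2})$, by the second derivative test or trivially. For all but one $a$ we have $\|\alpha+a/q\|\ge1/(2q)$. As $\beta'g'(y)\ll Y^{-9/10}$, the sum is then $O(q)$ by the Kusmin--Landau inequality. Summing over $a$ proves the lemma.
\end{proof}

We now bound the large values of $f$ by the method of Bourgain \cite{Bou}.

\begin{lemma}\label{l64}
When $Y^{-\sigma/(4k+2)}\le\delta\le1$, the set of $(\alpha,\beta)\in[0,1]^2$ with $|f(\alpha,\beta)|\ge\delta Y$ has measure $\ll L^{O(1)}\delta^{-2k-7/2}(YM)^{-1}$.
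\end{lemma}

\begin{proof}
Let $\cB$ be the projection of this set to the $\beta$-axis. By Parseval's identity each fibre has measure $O(L^2\delta^{-2}Y^{-1})$, so it suffices to prove that $M|\cB|\ll L^{O(1)}\delta^{-2k-3/2}$.

For $\beta\in\cB$, choose measurably a point $\alpha(\beta)$ in its fibre, and a unimodular factor making $f(\alpha(\beta),\beta)$ positive. Integrate over $\cB$ and apply Cauchy's inequality in $y$. This gives
\[
(\delta Y|\cB|)^2\ll YL^2\int_\cB\int_\cB F(\beta_1-\beta_2)\,d\beta_1\,d\beta_2.
\]
Let $\Psi$ be the convolution of $(1+M\|\beta\|)^{-1}$ with the Fej\'er kernel of order $M$. Then $\Psi(\beta)\gg(1+M\|\beta\|)^{-1}$, and its Fourier coefficients are $O(L/M)$. By Lemma \ref{l63},
\[
(F(\beta)/Y)^{k+1/2}\ll Y^{-\sigma}+\sum_{q\le Y}q^{-1}\sum_{b=1}^q\Psi(\beta-b/q).
\]
The $m$th Fourier coefficient of the double sum is $O(YL/M)$ for $m=0$, is $O(\tau(|m|)L/M)$ for $0<|m|\le M$, and is zero otherwise. Here $\tau$ is the divisor function. Since $M\ge Y^2$, H\"older's inequality yields
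\[
(\delta/L)^{2k+1}|\cB|^2\ll Y^{-\sigma}|\cB|^2+\frac LM\sum_{1\le m\le M}\tau(m)|\widehat{1_\cB}(m)|^2.
\]
The first term on the right is absorbed by the left side. Put $j=4k+3$. By H\"older's inequality and Parseval's identity, the last sum is at most
\[
\Bigl(|\cB|^2\sum_{m\le M}\tau(m)^j\Bigr)^{1/j}|\cB|^{1-1/j}\ll L^{O(1)}(M|\cB|)^{1/j}|\cB|.
\]
Hence $(M|\cB|)^{1-1/j}\ll L^{O(1)}\delta^{-2k-1}$, which is the required bound.
\end{proof}

\section{The major arc analysis}
Define
\[
C(q,a,b)=\frac1{\varphi(q)}\sum_{\substack{z\bmod q\\(z,q)=1}}e\Bigl(\frac{az+bz^k}q\Bigr),\qquad\mathcal A(q)=\sum_{\substack{a,b\bmod q\\(a,b,q)=1}}|C(q,a,b)|^{2s}.
\]
Suppose that $p\nmid(a,b)$. Weil's bound gives $C(p,a,b)\ll p^{-1/2}$. When $j\ge2$, put $i=\lfloor j/2\rfloor$ and shift $z$ by multiples of $p^{j-i}$. Only the units $z$ with $a+kbz^{k-1}\equiv0\pmod{p^i}$ contribute to $C(p^j,a,b)$. These lie in $O(1)$ classes modulo $p^i$, so $C(p^j,a,b)\ll p^{-i}$. As $s\ge4$, we obtain
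\begin{equation}\label{7.1}
\sum_{j\ge1}\mathcal A(p^j)\ll p^{2-s}+\sum_{j\ge2}p^{2j-2s\lfloor j/2\rfloor}\ll p^{-2}.
\end{equation}
Since $\mathcal A$ is multiplicative, the series $\sum_q\mathcal A(q)$ converges.

Let $\grM(P)$ be the set of points $(a/q+\alpha',b/q+\beta')$ of $(\mathbb R/\Z)^2$ with
\[
q\le P,\quad(a,b,q)=1,\quad|\alpha'|\le P/Y,\quad|\beta'|\le P/M,
\]
and let $\mathfrak m(P)$ be its complement. We claim that, for all but $O(XL^{-2})$ values of $x$ and each fixed $P$,
\begin{equation}\label{7.2}
\int_{[0,1]^2}|f|^{2s}\ll\frac{Y^{2s-1}}M,\qquad\int_{\mathfrak m(P)}|f|^{2s}\le(E_1(P)+o(1))\frac{Y^{2s-1}}M,
\end{equation}
where $E_1(P)\to0$ as $P\to\infty$.

Since $s>t$, Lemma \ref{l61} shows that the points with $|f|\le Y^{1-\sigma/(4k+2)}$ contribute $o(Y^{2s-1}/M)$. We also have $2s\ge2k+4$. By Lemma \ref{l64} and a dyadic decomposition, the same bound holds for the points with $|f|\le3YL^{-B}$, provided that $B\ge2$ is a large enough constant. For all but $O(XL^{-2})$ values of $x$, Lemmata \ref{l31}(ii) and \ref{l62} place the remaining points in $\grM(P_1)$, where $P_1=L^{B'+1}$.

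On $\grM(P_1)$ we use Lemma \ref{l31}(iii), with a sufficiently large exponent, and partial summation. Apart from a further $O(XL^{-2})$ values of $x$, we obtain
\[
|f(\alpha,\beta)|=Y|C(q,a-kx^{k-1}b,b)I(Y\alpha',M\beta')|+O(Y/P_1),
\]
where
\[
I(\xi,\zeta)=\int_{-1}^1e(\xi v+\zeta v^2)\,dv\ll(1+|\xi|+|\zeta|)^{-1/2}.
\]
As $\grM(P_1)$ has measure $O(P_1^5/(YM))$ and $2s\ge8$, the error term contributes $o(Y^{2s-1}/M)$. The convergence of $\sum_q\mathcal A(q)$ and of $\int_{\mathbb R^2}|I|^{2s}$ gives the first bound in \eqref{7.2}, and their tails give the second.

We now prove Proposition \ref{p3}. By \eqref{2.3} we may regard $R_x$ as a function of $(h,l)\in\Z^2$, with generating function $f^s$. Put $Q=P!$, and let $\mathcal K$ be the uniform probability measure on the points of $Q\Z^2$ with $|h|\le Y/P^2$ and $|l|\le M/P^2$. Its Fourier transform is $1+O(1/P)$ on $\grM(P)$. Parseval's identity and \eqref{7.2} therefore give
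\begin{equation}\label{7.3}
\sum_{h,l}|R_x-R_x*\mathcal K|^2\ll(P^{-2}+E_1(P)+o(1))Y^{2s-1}/M.
\end{equation}
The support of $\mathcal K$ has $(4+o(1))YM/(P^4Q^2)$ points. Multiplied by this number, $R_x*\mathcal K(h,l)$ is the weighted count of tuples of primes $x+y_j$, with $|y_j|\le Y$, that satisfy \eqref{1.2} modulo $Q$ and
\[
\Bigl|\sum y_j-h\Bigr|\le Y/P^2,\qquad\Bigl|\sum g(y_j)-l\Bigr|\le M/P^2.
\]
Dissect $[-Y,Y]^s$ into small cubes and apply Lemma \ref{l31}(iii). Uniformly in $h$ and $l$, we find that
\[
R_x*\mathcal K(h,l)=\bigl(\grS_Q(A,n)\grJ_P(h/Y,l/M)+o(1)\bigr)Y^{s-1}/M.
\]
Both $R_x*\mathcal K$ and the main term vanish outside a set of $O(YM)$ pairs. Together with \eqref{7.3}, this proves Proposition \ref{p3}.

\section{The local densities}
It remains to prove Proposition \ref{p4}. Let $\Phi(\mathbf x)=(\sum x_j,\sum x_j^k)$. Call a vector of units \emph{regular} if the numbers $x_j^{k-1}$ are not all equal. Over $\Z_p$, the map $\Phi$ is a submersion at regular vectors.

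For part (i), Hensel's lemma shows that it suffices to find a regular solution modulo each large prime $p$. When $s\ge5$, Weil's bound shows that there are $(p-1)^sp^{-2}+O(p^{s/2})$ solutions in units, and only $O(p)$ vectors are not regular. In the remaining case $k=2$ and $s=4$, choose a unit $x_4$ with $3(n-x_4^2)\not\equiv(A-x_4)^2$. The other three variables then lie on a smooth conic with at least $p-1$ points. None has $x_1=x_2=x_3$, and at most six have a zero coordinate. This proves (i).

For part (ii), fix $p<p_0$. The sums of $s$ $k$th powers of units form a compact subset of $\Z_p$. Each has a regular representation, for in an irregular one we may move $x_1$ slightly, compensate with $x_2$, and leave $x_3$ fixed. Near a regular vector $\Phi$ is open. By compactness, there is an exponent $j$ such that for each such sum $n$, the image of $\Phi$ contains $(A,n)$ for all $A$ in some class modulo $p^j$. Part (i) and the Chinese remainder theorem now show that, for eligible $n$, the pair $(A,n)$ is eligible for all $A$ in some class to a fixed modulus. This proves (ii).

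For part (iii), factor $\grS_{P!}$ as the product of $\grS_{p^j}$ over the prime powers exactly dividing $P!$. Regard $(A,n)$ as uniformly distributed modulo $P!$. By Parseval's identity and \eqref{7.1}, the product over $p>P_0$ has mean $1$ and variance $O(1/P_0)$. Fix $P_0$ so large that this product is at least $1/2$ outside a set of density $\delta/2$.

When $p\le P_0$, let $\Omega_p\subseteq\Z_p^2$ be the image under $\Phi$ of all vectors of units, and let $\Omega_p^\circ$ be the image of the regular ones. The first set is compact and the second is open. Their difference lies on finitely many curves, and so has measure zero. There are therefore compact open sets $K_p\subseteq\Omega_p^\circ$ and $K_p'\supseteq\Omega_p$ for which $K_p'\setminus K_p$ has measure less than $\delta/(2P_0)$. By Hensel's lemma and compactness, $\grS_{p^j}\ge c_p>0$ on $K_p$, uniformly in $j$. For large $P$, all the sets $K_p$ and $K_p'$ are defined by congruences modulo $P!$. Every eligible pair lies in every $K_p'$. Hence, outside at most $\delta(P!)^2$ classes, eligible pairs satisfy $\grS_{P!}\ge\frac12\prod_{p\le P_0}c_p$. This proves (iii), and completes the proof of Theorem \ref{t2}.

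\end{document}
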